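\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\md}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\jet}[1]{\langle #1\rangle}

\begin{document}

\title{Spline Collocation for Volterra Equations of Arbitrary Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the points at which spline collocation converges for a Volterra integral equation, for splines of any degree and smoothness and for kernels that vanish to any order on the diagonal. The condition is a sign test on the leading minors of an explicit matrix, and it settles the convergence problem for first-kind equations of index greater than two. We also obtain the exact orders of convergence, a sharp barrier on the smoothness and the index, the behavior of the classical sets of points, and the sharp bound on the step ratio for second-kind equations.
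\end{abstract}

\maketitle

\section{Introduction}

Volterra integral equations describe systems with memory and underlie many deconvolution problems. After scaling the time interval, a linear equation of this type reads
\begin{equation}\label{vie}
a(t)u(t)+\int_0^t K(t,s)u(s)\,\md s=f(t),\qquad t\in[0,1],
\end{equation}
where we assume that $a$, $K$, $f$ and the solution $u$ are real and infinitely differentiable. If $a$ has no zeros, \eqref{vie} is of the second kind and we say that it has \emph{index} $\nu=0$. If $a\equiv0$, it is of the first kind, and it has index $\nu\geqslant1$ when
\begin{equation}\label{kernel}
K(t,s)=\frac{(t-s)^{\nu-1}}{(\nu-1)!}H(t,s),\qquad H(t,t)\neq0 \text{ for } t\in[0,1],
\end{equation}
with a smooth function $H$. Such an operator is also called $\nu$-smoothing. The model case $H\equiv1$ is the problem of differentiating $f$ exactly $\nu$ times.

A standard way to solve \eqref{vie} is step-by-step collocation. Let $h=1/N$ and $t_n=nh$. For integers $m\geqslant1$ and $d\geqslant-1$, denote by $S^{(d)}_{m+d}$ the space of splines of degree at most $m+d$ and class $C^d$ with knots $t_n$, where $d=-1$ means that no continuity is imposed. Given points
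\[
0<c_1<c_2<\dots<c_m\leqslant1,
\]
the collocation solution is the spline $u_h\in S^{(d)}_{m+d}$ that satisfies \eqref{vie} at $t_n+c_ih$ for $0\leqslant n<N$ and $1\leqslant i\leqslant m$, together with $u_h^{(j)}(0)=u^{(j)}(0)$ for $0\leqslant j\leqslant d$. These initial values can be found by differentiating \eqref{vie}. We say that the method \emph{converges} if $\|u-u_h\|_\infty\to0$ as $N\to\infty$ for every smooth $u$, with $f$ defined by \eqref{vie}. Whether it does depends on the points, and earlier work is conveniently ordered by the integer
\begin{equation}\label{r}
r=d+1+\nu.
\end{equation}
For $r=0$ every choice of points gives a convergent method \cite[\S2.2]{Br}, so we assume $r\geqslant1$ throughout.

For $\nu=1$ and $d=-1$, the method converges if and only if $\prod_i(1-c_i)/c_i\leqslant1$; see \cite{Br78} and \cite[Theorem 2.4.2]{Br}. The other case with $r=1$, that of continuous splines for second-kind equations, is analyzed in \cite{LB}. For $r=2$, Kauthen and Brunner \cite{KB} gave necessary and sufficient conditions for $\nu=1$ and $d=0$, and Eggermont \cite{Egg} treated equations of index two; see \cite{LB2} for integral-algebraic systems of that index. For second-kind equations and general $d$, Oja \cite{Oja} derived stability conditions for a test equation and worked them out for linear, quadratic and cubic splines. For ordinary differential equations, the divergence of very smooth splines was discovered by Loscalzo and Talbot \cite{LT}, and M\"ulthei \cite{Mu,Mu82} proved convergence and divergence theorems for splines of arbitrary defect, which are surveyed in \cite[\S1.3]{Br}. However, we know of no convergence criterion for first-kind equations with $r\geqslant3$. Even for $H\equiv1$ and $d=-1$, convergence for $\nu>2$ is recorded as an open problem by H\"amarik, Kaltenbacher, Kangro and Resmerita \cite[\S6]{HKKR}.

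In this paper, we solve the problem for all $m$, $d$ and $\nu$. The answer does not depend on the kernel, and it depends on $d$ and $\nu$ only through $r$. We follow the Taylor coefficients of the error from one knot to the next. Matrices that carry the derivatives of a spline across a step, and the use of their sign structure, go back to the work of Lipow and Schoenberg \cite{LS} and Micchelli \cite{Mi} on cardinal interpolation. The point here is to divide the error by the node polynomial before expanding it. The matrix then has a closed form, with nonnegative entries that are monotone in each collocation point and in the step ratio.

In the next section, we construct this matrix and prove the convergence theorem. Section 3 turns the theorem into explicit inequalities, shows that convergent points exist exactly when $r\leqslant m$ or $(m,r)=(1,2)$, and treats the Gauss, Radau, Lobatto and Jacobi points. Variable steps are the subject of Section 4, and Section 5 contains some closing remarks.

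\section{Collocation at an arbitrary set of points}

We write $[x^j]F$ for the $j$-th Taylor coefficient of $F$ at $0$ and set
\[
M=m+r,\qquad \sigma=(-1)^m,\qquad \omega(x)=\prod_{i=1}^m(x-c_i).
\]
The letters $C$ and $c$ denote positive constants that may depend on the equation, its solution and the method, but not on $h$ or $n$. The step $h$ is always assumed to be sufficiently small.

Our first lemma reduces every index to zero. Let $J$ be the integration operator $(Jv)(t)=\int_0^tv(s)\,\md s$, and put
\[
w=J^\nu u,\qquad w_h=J^\nu u_h,\qquad e=w-w_h.
\]

\begin{lemma}\label{lem:red}
There is an operator $(\cL v)(t)=\int_0^tL(t,s)v(s)\,\md s$ with a smooth kernel such that the conditions defining $u_h$ are equivalent to $w_h\in S^{(r-1)}_{M-1}$ and
\begin{equation}\label{red}
e^{(j)}(0)=0\quad(0\leqslant j<r),\qquad (e+\cL e)(t_n+c_ih)=0\quad\text{for all }n,i.
\end{equation}
These conditions have exactly one solution.
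\end{lemma}

\begin{proof}
For $\nu=0$ we take $L(t,s)=K(t,s)/a(t)$. For $\nu\geqslant1$, integrating by parts $\nu$ times and using \eqref{kernel} gives, for any integrable $v$,
\[
\int_0^tK(t,s)v(s)\,\md s=H(t,t)(J^\nu v)(t)+(-1)^\nu\int_0^t\partial_s^\nu K(t,s)(J^\nu v)(s)\,\md s,
\]
and we take $L(t,s)=(-1)^\nu\partial_s^\nu K(t,s)/H(t,t)$. The operator $J^\nu$ maps $S^{(d)}_{m+d}$ bijectively onto the splines in $S^{(r-1)}_{M-1}$ whose derivatives of order less than $\nu$ vanish at $0$. This proves the equivalence.

On the $n$-th step, the derivatives of $w_h$ of order less than $r$ at $t_n$ are already known. Hence $w_h(t_n+xh)$ is a known polynomial plus a linear combination of
\[
B_i(x)=\Big(\frac{x}{c_i}\Big)^r\frac{\omega(x)}{(x-c_i)\omega'(c_i)},\qquad 1\leqslant i\leqslant m.
\]
Since $B_i(c_k)=\delta_{i,k}$, the linear system for the coefficients has the matrix $I+O(h)$ and is uniquely solvable.
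\end{proof}

The matrix that governs the error is built from the rational function
\begin{equation}\label{phi}
\varphi(x)=\sigma\frac{\omega(1+x)}{\omega(x)}=\prod_{i=1}^m\frac{1-c_i+x}{c_i-x}=\sum_{j=0}^\infty\varphi_jx^j .
\end{equation}
For $j,k\geqslant0$, we define
\begin{equation}\label{tau}
\tau_{j,k}=[x^j]\big(\varphi(x)(1+x)^k\big)=\sum_{i=0}^j\binom{k}{i}\varphi_{j-i}.
\end{equation}
Let $T_r=(\tau_{j,k})_{0\leqslant j,k<r}$, let $\rho_r$ be its spectral radius, and let $\tau$ be the column vector $(\tau_{j,r})_{0\leqslant j<r}$.

We recall some facts from Perron's theory \cite[Ch.~8]{HJ}. The spectral radius of a nonnegative matrix is an eigenvalue, is a nondecreasing function of the entries, and is at least as large as each diagonal entry. For a positive matrix, it is a simple eigenvalue with a positive left eigenvector and exceeds the moduli of all other eigenvalues. In that case it also increases strictly with each entry and exceeds the spectral radius of every proper principal submatrix.

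\begin{lemma}\label{lem:perron}
The matrices $T_r$ are nonnegative and have the following properties.
\begin{enumerate}
\item[(a)] $\rho_1<\rho_2<\cdots$, and each $\rho_r$ is a nonincreasing function of each $c_i$.
\item[(b)] If $\rho_r>0$, it is a simple eigenvalue of $T_r$ that exceeds the moduli of the others. It has a positive left eigenvector $\ell$, and $\ell\tau>0$.
\item[(c)] $\rho_{m+1}>1$, except when $m=1$ and $c_1=1$, in which case $\rho_2=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each factor in \eqref{phi} has the expansion
\begin{equation}\label{factor}
\frac{1-c_i+x}{c_i-x}=\frac{1-c_i}{c_i}+\sum_{j=1}^\infty\frac{x^j}{c_i^{j+1}},
\end{equation}
whose coefficients are nonnegative and decrease with $c_i$. At most one $c_i$ equals $1$, so $\varphi_j>0$ for $j\geqslant1$, while $\varphi_0>0$ if and only if $c_m<1$. By \eqref{tau}, $\tau_{j,k}\geqslant\varphi_j$ and $\tau_{0,k}=\varphi_0$.

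If $c_m<1$, all $\tau_{j,k}$ are positive, and (a) and (b) follow from Perron's theory. If $c_m=1$, the row $j=0$ vanishes and all other rows are positive. Then $\rho_1=0$, and for $r\geqslant2$ the spectrum of $T_r$ consists of $0$ and the spectrum of the positive block $(\tau_{j,k})_{1\leqslant j,k<r}$. A positive left eigenvector of this block extends to one of $T_r$ by $\ell_0=\rho_r^{-1}\sum_{j\geqslant1}\ell_j\tau_{j,0}>0$, and (a) and (b) follow again.

Taking the linear term from every factor \eqref{factor}, we have
\[
\rho_{m+1}\geqslant\tau_{m,m}\geqslant\varphi_m\geqslant\prod_{i=1}^mc_i^{-2}.
\]
The product exceeds $1$ unless $m=1$ and $c_1=1$. In that case $T_2$ has the rows $(0,0)$ and $(1,1)$, so $\rho_2=1$.
\end{proof}

For a function $F$ with $r-1$ derivatives at $0$, possibly one-sided, we denote by
\[
\jet{F}=\big([x^j](F/\omega)\big)_{0\leqslant j<r}
\]
the column of the first $r$ Taylor coefficients of $F/\omega$. It depends only on $F(0),\dots,F^{(r-1)}(0)$. Hermite interpolation at the $r$-fold node $0$ and the simple nodes $c_i$ gives, for $F\in C^M[0,1]$,
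\begin{equation}\label{hermite}
F(x)=\omega(x)\sum_{k=0}^{r-1}\jet{F}_kx^k+\sum_{i=1}^mF(c_i)B_i(x)+(\cR F)(x).
\end{equation}
The remainder operator $\cR$ is bounded on $C^M[0,1]$, annihilates the polynomials of degree less than $M$, and maps $x^M$ to $x^r\omega(x)$. Moreover, by \eqref{phi} and \eqref{tau},
\begin{equation}\label{shift}
\jet{\omega(1+x)(1+x)^k}=\sigma(\tau_{j,k})_{0\leqslant j<r},\qquad k\geqslant0.
\end{equation}

We apply \eqref{hermite} to the error on each step, after adding a constant that removes the contribution of the earlier steps to $\cL e$. For $0\leqslant n<N$, let
\[
b_n=(\cL e)(t_n),\qquad F_n(x)=e(t_n+xh)+b_n,\qquad p_n=\jet{F_n},\qquad P_n(x)=\sum_{k=0}^{r-1}(p_n)_kx^k,
\]
and
\[
\varepsilon_n=\max_{0\leqslant t\leqslant t_{n+1}}|e(t)|,\qquad\gamma_n=\frac{w^{(M)}(t_n)}{M!}=\frac{u^{(m+d+1)}(t_n)}{M!}.
\]

\begin{lemma}\label{lem:rec}
We have
\begin{equation}\label{local}
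\big\|F_n-\omega P_n-h^M\gamma_nx^r\omega\big\|_{C^M[0,1]}\leqslant C(h\varepsilon_n+h^{M+1}).
\end{equation}
The vectors $p_n$ satisfy $p_0=0$ and
\begin{equation}\label{rec}
p_{n+1}=\sigma\big(T_rp_n+h^M\gamma_n\tau\big)+\xi_n,\qquad|\xi_n|\leqslant C(h\varepsilon_n+h^{M+1}).
\end{equation}
Furthermore,
\begin{equation}\label{compare}
|p_n|\leqslant C(\varepsilon_n+h^M),\qquad
\varepsilon_n\leqslant C\Big(\max_{k\leqslant n}|p_k|+h^M+h\sum_{k=0}^n\varepsilon_k\Big).
\end{equation}
\end{lemma}

\begin{proof}
Differentiating the integral shows that $|(\cL e)'|\leqslant C\varepsilon_n$ on $[0,t_{n+1}]$. By \eqref{red}, $F_n(c_i)=b_n-(\cL e)(t_n+c_ih)$, so that
\[
|F_n(c_i)|\leqslant Ch\varepsilon_n,\qquad|b_{n+1}-b_n|\leqslant Ch\varepsilon_n.
\]
The function $F_n$ differs from $w(t_n+xh)$ by a polynomial of degree less than $M$. Taylor's theorem therefore gives $\cR F_n=h^M\gamma_nx^r\omega+O(h^{M+1})$ in $C^M[0,1]$, and \eqref{local} follows from \eqref{hermite}.

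The initial conditions in \eqref{red} and $b_0=0$ give $p_0=0$. Since $e$ is of class $C^{r-1}$ across $t_{n+1}$,
\[
p_{n+1}=\jet{F_n(1+x)}+(b_{n+1}-b_n)\jet{1},
\]
where the derivatives of $F_n$ at $1$ are taken from the left. Substituting \eqref{local} and using \eqref{shift} for $k=0,\dots,r$, we obtain \eqref{rec}.

Finally, $|p_n|$ is comparable to the maximum of $|\omega P_n|$ on $[0,1]$, and $|b_n|\leqslant Ch\sum_{k<n}\varepsilon_k\leqslant C\varepsilon_n$. Together with \eqref{local}, these facts give both inequalities in \eqref{compare}.
\end{proof}

Below we use the discrete Gronwall inequality in the following form: if nonnegative numbers satisfy $y_n\leqslant A+Ch\sum_{k\leqslant n}y_k$ for $0\leqslant n<N$, and $Ch\leqslant1/2$, then $y_n\leqslant2A\exp(2C)$. With Lemmas \ref{lem:perron} and \ref{lem:rec} at hand, we can prove the main result.

\begin{theorem}\label{thm:main}
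For any equation \eqref{vie} of index $\nu$, collocation in $S^{(d)}_{m+d}$ converges if and only if $\rho_r\leqslant1$, where $r=d+1+\nu$. More precisely, the following statements hold for all large $N$.
\begin{enumerate}
\item[(a)] If $\rho_r<1$, or if $\rho_r=1$ and $m$ is odd, then $\|u-u_h\|_\infty\leqslant Ch^{m+d+1}$.
\item[(b)] If $\rho_r=1$ and $m$ is even, then $\|u-u_h\|_\infty\leqslant Ch^{m+d}$.
\item[(c)] If $\rho_r>1$ and $u^{(m+d+1)}(0)\neq0$, then $\|u-u_h\|_\infty\geqslant\exp(cN)$.
\end{enumerate}
Unless $u$ is a polynomial of degree at most $m+d$, the error in {\rm(a)} and {\rm(b)} is also bounded below by a positive multiple of the same power of $h$.
\end{theorem}

\begin{proof}
Since $m+d\geqslant1$ when $m$ is even, the criterion follows from (a)--(c). We write $T=T_r$, $\rho=\rho_r$, $\varepsilon=\varepsilon_{N-1}$ and $\bar p=\max_n|p_n|$. By \eqref{compare} and Gronwall's inequality,
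\begin{equation}\label{equiv}
\bar p\leqslant C(\varepsilon+h^M),\qquad\varepsilon\leqslant C(\bar p+h^M).
\end{equation}
Solving \eqref{rec} gives
\begin{equation}\label{solve}
p_n=h^MS_n+\sum_{k=0}^{n-1}(\sigma T)^{n-1-k}\xi_k,\qquad S_n=\sigma\sum_{k=0}^{n-1}\gamma_k(\sigma T)^{n-1-k}\tau.
\end{equation}
We now treat the ranges of $\rho$ separately.

\underline{\it Upper bounds for $\rho\leqslant1$:}

By Lemma \ref{lem:perron}(b), the powers of $T$ are bounded, so that $|S_n|\leqslant C/h$. In case (a), the same lemma shows that $1$ is not an eigenvalue of $\sigma T$. The sums
\[
\sum_{k=0}^{n-1}(\sigma T)^k=(I-\sigma T)^{-1}\big(I-(\sigma T)^n\big)
\]
are then bounded. Since $|\gamma_k|\leqslant C$ and $\sum_k|\gamma_{k+1}-\gamma_k|\leqslant C$, summation by parts gives $|S_n|\leqslant C$. Put $\mu=M$ in case (a) and $\mu=M-1$ in case (b). In both cases \eqref{solve} yields
\[
|p_n|\leqslant C\Big(h^\mu+h\sum_{k<n}\varepsilon_k\Big).
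\]
Inserting this in \eqref{compare} and applying Gronwall's inequality, we have $\varepsilon\leqslant Ch^\mu$ and $\bar p\leqslant Ch^\mu$. Now \eqref{local} shows that $e(t_n+xh)$ has norm at most $Ch^\mu$ in $C^M[0,1]$. Its $\nu$-th derivative with respect to $x$ is $h^\nu(u-u_h)(t_n+xh)$, and $M-\nu=m+d+1$. This proves (a) and (b).

\underline{\it Lower bounds for $\rho\leqslant1$:}

Suppose that $u^{(m+d+1)}$ does not vanish identically. On a step where it is bounded away from zero, the distance of $u$ from the polynomials of degree $m+d$ is at least $ch^{m+d+1}$. This is the lower bound in case (a).

In case (b), $\sigma=1$ and $\ell T=\ell$. Multiplying \eqref{solve} by $\ell$ and replacing the Riemann sum $h\sum_k\gamma_k$ by the integral gives
\[
\ell p_n=\frac{\ell\tau}{M!}\,h^{M-1}\big(w^{(M-1)}(t_n)-w^{(M-1)}(0)\big)+O(\varepsilon+h^M).
\]
As $w^{(M-1)}$ is not constant and $\ell\tau>0$, we have $h^{M-1}\leqslant C(\bar p+\varepsilon+h^M)$. Hence $\bar p\geqslant ch^{M-1}$ by \eqref{equiv}. For $\nu=0$, the claim follows from the first inequality in \eqref{equiv}. For $\nu\geqslant1$, we note that $m\geqslant2$, so Lemma \ref{lem:perron}(a) and (c) give $\nu\leqslant r\leqslant m$. The map $P\mapsto(\omega P)^{(\nu)}$ is therefore injective, and \eqref{local} and \eqref{equiv} imply
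\[
h^\nu\|u-u_h\|_\infty\geqslant c\bar p-C(h\varepsilon+h^M)\geqslant ch^{M-1}.
\]

\underline{\it For $\rho>1$:}

Lemma \ref{lem:perron}(b) gives $\|T^k\|\leqslant C\rho^k$. With $y_n=h^{-M}\rho^{-n}\varepsilon_n$, it follows from \eqref{solve} that
\[
h^{-M}\rho^{-n}|p_n|\leqslant C\Big(1+h\sum_{k<n}y_k\Big).
\]
By \eqref{compare}, $y_n\leqslant C(1+h\sum_{k\leqslant n}y_k)$, and so $y_n\leqslant C$. In particular, $h^{-M}\rho^{-k}|\xi_k|\leqslant Ch$. We multiply \eqref{solve} by $\ell$ and use $\gamma_k=\gamma_0+O(kh)$ to obtain
\[
\frac{\ell p_n}{h^M(\sigma\rho)^n}=\sum_{k=0}^{n-1}\frac{\sigma\gamma_k\,\ell\tau+h^{-M}\ell\xi_k}{(\sigma\rho)^{k+1}}=\frac{\gamma_0\,\ell\tau}{\rho-\sigma}+O\big(\rho^{-n}+(n+1)h\big).
\]
The leading term is a nonzero constant. If $\delta>0$ is fixed and small enough, then $n=\lfloor\delta N\rfloor$ satisfies $|p_n|\geqslant ch^M\rho^n$ for all large $N$. By \eqref{equiv}, $\varepsilon\geqslant h^M(c\rho^n-C)$. Since $e=J^\nu(u-u_h)$, we have $\|u-u_h\|_\infty\geqslant\varepsilon$, which proves (c).
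\end{proof}

The theorem also applies to differential and integro-differential equations, whose order acts as a negative index.

\begin{corollary}\label{cor:ide}
Let $d\geqslant q\geqslant1$, and consider
\[
y^{(q)}(t)+\sum_{j=0}^{q-1}a_j(t)y^{(j)}(t)+\int_0^tK(t,s)y(s)\,\md s=f(t)
\]
with smooth coefficients. Let $y_h\in S^{(d)}_{m+d}$ satisfy this equation at the collocation points, with $y_h^{(j)}(0)=y^{(j)}(0)$ for $0\leqslant j\leqslant d$. Then $y_h$ converges uniformly to $y$ for every smooth $y$ if and only if $\rho_{d+1-q}\leqslant1$.
\end{corollary}

\begin{proof}
For $j<q$, the function $y^{(j)}$ is the sum of $J^{q-j}y^{(q)}$ and a polynomial fixed by the initial values, and the same holds for $y_h$ with the same polynomial. Hence $u=y^{(q)}$ solves an equation of index zero, whose collocation solution in $S^{(d-q)}_{m+d-q}$ is $u_h=y_h^{(q)}$. If $u_h\to u$, then $y_h\to y$. If $\|u_h\|_\infty$ grows exponentially in $N$, so does $\|y_h\|_\infty$, because $\|y_h^{(q)}\|_\infty\leqslant Ch^{-q}\|y_h\|_\infty$. The claim follows from Theorem \ref{thm:main}.
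\end{proof}

\section{Convergent sets of collocation points}

In this section, we find out which points satisfy $\rho_r\leqslant1$. By Lemma \ref{lem:perron}(a), a convergent method remains convergent when any of its points is moved to the right, or when the smoothness or the index is lowered.

\subsection{The determinant criterion}

No eigenvalue has to be computed in order to apply Theorem \ref{thm:main}. Let $\Delta_k=\det(I-T_k)$.

\begin{theorem}\label{thm:det}
The method converges if and only if
\begin{equation}\label{minors}
\Delta_1>0,\quad\dots,\quad\Delta_{r-1}>0,\quad\Delta_r\geqslant0.
\end{equation}
When \eqref{minors} holds, $\rho_r=1$ if and only if $\Delta_r=0$. In terms of the derivatives of the node polynomial at the two endpoints,
\begin{equation}\label{explicit}
(c_1\cdots c_m)^k\Delta_k=\det\left(\frac{\sigma(x^i\omega)^{(j)}(0)-(x^i\omega)^{(j)}(1)}{j!}\right)_{0\leqslant j,i<k}.
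\end{equation}
\end{theorem}

\begin{proof}
We claim that $\Delta_k$ has the same sign as $1-\rho_k$ if $k=1$ or $\rho_{k-1}<1$. For $k=1$ this is clear. Otherwise, let $X$ and $Y$ be the last row and the last column of $T_k$ with the diagonal entry removed. For $\lambda\geqslant1$, we have $\det(\lambda I-T_{k-1})>0$ and
\[
\frac{\det(\lambda I-T_k)}{\det(\lambda I-T_{k-1})}=\lambda-\tau_{k-1,k-1}-\sum_{j=0}^\infty\lambda^{-j-1}XT_{k-1}^jY.
\]
The right-hand side increases strictly to infinity with $\lambda$. Thus the largest real eigenvalue of $T_k$, which is $\rho_k$, is less than, equal to or greater than $1$ according as $\Delta_k$ is positive, zero or negative. The first two assertions follow from this claim by induction, using Lemma \ref{lem:perron}(a) and Theorem \ref{thm:main}.

To see \eqref{explicit}, we multiply $I-T_k$ from the left by the lower triangular Toeplitz matrix of the Taylor coefficients of $\sigma\omega$, whose diagonal entries equal $c_1\cdots c_m$. Since $\sigma\omega(x)\varphi(x)=\omega(1+x)$, the $(j,i)$-entry of the product is $[x^j]\big(\sigma\omega(x)x^i-\omega(1+x)(1+x)^i\big)$.
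\end{proof}

\begin{remark}\label{rem:small}
Expanding the first three determinants gives
\begin{gather*}
\Delta_1=1-\varphi_0,\qquad\Delta_2=(1-\varphi_0)^2-\varphi_1,\\
\Delta_3=(1-\varphi_0)^3-3(1-\varphi_0)\varphi_1+\varphi_1^2-(1+\varphi_0)\varphi_2.
\end{gather*}
Since $\varphi_0=\prod_i(1-c_i)/c_i$, the case $r=1$ is the classical condition. For $r=2$, the condition is $\varphi_0+\sqrt{\varphi_1}\leqslant1$. If $c_m=1$, it reduces to $\prod_{i<m}(1-c_i)/c_i\leqslant1$, in agreement with \cite{KB}.
\end{remark}

\begin{remark}\label{rem:example}
The points $3/4$, $7/8$, $1$ have $\varphi_0=0$, $\varphi_1=1/21$ and $\varphi_2=325/441$, so that $\Delta_1=1$, $\Delta_2=20/21$ and $\Delta_3=6/49$. Collocation at these points with discontinuous piecewise quadratics therefore converges with order three for every equation of index three.
\end{remark}

\subsection{The smoothness barrier}

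For large $r$, it is useful to have an estimate of $\rho_r$ that involves no determinants. The following one is accurate to within a factor $3r$, whatever the number and the position of the points.

\begin{proposition}\label{prop:saddle}
Let
\[
\Lambda_r=\inf_{0<x<c_1}\Big(1+\frac1x\Big)^{r-1}\prod_{i=1}^m\frac{1-c_i+x}{c_i-x}.
\]
Then $\Lambda_r/(3r)\leqslant\rho_r\leqslant\Lambda_r$.
\end{proposition}

\begin{proof}
For $0<x<c_1$ and $k<r$,
\[
\sum_{j=0}^{r-1}x^j\tau_{j,k}\leqslant\varphi(x)(1+x)^k\leqslant x^k\varphi(x)\Big(1+\frac1x\Big)^{r-1}.
\]
This bounds the norm of $T_r$ induced by the vector norm $\sum_jx^j|p_j|$ and proves the upper estimate.

As $\Lambda_1=\varphi_0=\rho_1$, we may assume that $k=r-1\geqslant1$ for the lower estimate. The coefficients of $1+x$ and those of each series \eqref{factor} form log-concave sequences without internal zeros. This property is preserved under multiplication of series \cite[Ch.~8]{Ka}, so the sequence $(\tau_{j,k})_{j\geqslant0}$ has it too. With $z=\tau_{k,k}/\tau_{k+1,k}$, it follows that $\tau_{j,k}z^j\leqslant\tau_{k,k}z^k$ for all $j$. In particular, $z$ does not exceed the radius of convergence $c_1$ of $\varphi(x)(1+x)^k$. Taking $x=kz/(k+1)$ and summing a geometric series, we obtain
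\[
\Lambda_r\leqslant x^{-k}\sum_{j=0}^\infty\tau_{j,k}x^j\leqslant(k+1)\Big(1+\frac1k\Big)^k\tau_{k,k}\leqslant3r\rho_r.\qedhere
\]
\end{proof}

We can now decide for which $m$, $d$ and $\nu$ a convergent method exists at all. For ordinary differential equations, divergence results of this kind are found in \cite{LT,Mu}.

\begin{theorem}\label{thm:barrier}
There are points for which the method converges if and only if
\[
d+1+\nu\leqslant m\qquad\text{or}\qquad m=1\ \text{ and }\ d+1+\nu=2.
\]
In the first case, any points with $c_1\geqslant1-1/(16m^2)$ give the full order $m+d+1$. In the second case, the only convergent choice is $c_1=1$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:perron}(a) and (c), $\rho_r>1$ for all $r\geqslant m+1$, with the single exception $m=1$, $r=2$, $c_1=1$, where $\rho_r=1$. It remains to show that $\rho_m<1$ when $c_1\geqslant1-x^2$ with $x=1/(4m)$. Since $x\leqslant1/4$, we have $1-x-x^2\geqslant\exp(-2x)$, and Proposition \ref{prop:saddle} gives
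\[
\rho_m\leqslant\frac{x}{1+x}\left(\frac{(1+x)^2}{1-x-x^2}\right)^m\leqslant\frac{\exp(4mx)}{5}<1.\qedhere
\]
\end{proof}

Thus, for $\nu\geqslant3$, discontinuous splines can solve an equation of index $\nu$ if and only if their degree is at least $\nu-1$, and the degree in Remark \ref{rem:example} is the lowest possible. Away from the barrier, the points need not be close together.

\begin{corollary}
If $m\geqslant5(r-1)$, any $m$ points in $[3/4,1]$ give a method of order $m+d+1$.
\end{corollary}

\begin{proof}
Proposition \ref{prop:saddle} with $x=1/8$ gives $\rho_r\leqslant9^{r-1}(3/5)^m$. This is less than $1$, since $m\geqslant1$ and $9\,(3/5)^5<1$.
\end{proof}

\subsection{Classical points}

The familiar quadrature nodes stay far below the barrier of Theorem \ref{thm:barrier}.

\subsubsection{Symmetric case}

This case includes the Gauss points and the zeros of the Chebyshev polynomials.

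\begin{corollary}
If $c_i+c_{m+1-i}=1$ for all $i$, the method converges if and only if $r\leqslant1$.
\end{corollary}

\begin{proof}
Here $\rho_1=\varphi_0=1$, and $\rho_r$ increases strictly with $r$.
\end{proof}

\subsubsection{Radau and Lobatto case}

When $c_m=1$, the first two spectral radii are
\begin{equation}\label{right}
\rho_1=0,\qquad\rho_2=\varphi_1=\prod_{i=1}^{m-1}\frac{1-c_i}{c_i}.
\end{equation}
We denote by $P_m^{(\alpha,\beta)}$ the Jacobi polynomials in their standard normalization \cite[Ch.~4]{Sz}.

\begin{corollary}
At the right Radau points with $m\geqslant2$, the method converges if and only if $r\leqslant1$. If $c_m=1$ and $c_i+c_{m-i}=1$ for $1\leqslant i<m$, it converges if and only if $r\leqslant2$. The latter case includes the points $c_i=i/m$ and the nonzero nodes of the Lobatto rules.
\end{corollary}

\begin{proof}
The interior Radau points are the zeros of $P_{m-1}^{(1,0)}(2x-1)$, so \eqref{right} gives $\rho_2=|P_{m-1}^{(1,0)}(1)/P_{m-1}^{(1,0)}(-1)|=m$. In the second case, \eqref{right} gives $\rho_2=1$. Now apply Lemma \ref{lem:perron}(a).
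\end{proof}

\subsubsection{Jacobi case}

Zeros of Jacobi polynomials can serve for every $r$, provided that the two parameters are far enough apart.

\begin{theorem}
Fix $\alpha,\beta>-1$ and $r\geqslant1$, and let $c_1,\dots,c_m$ be the zeros of $P_m^{(\alpha,\beta)}(2x-1)$. As $m\to\infty$,
\begin{equation}\label{jacobi}
\rho_r\sim A_{r-1}\,m^{\alpha-\beta+2r-2},\qquad
A_j=\frac{\Gamma(\beta+1)}{\Gamma(\alpha+1)}\,[z^j]\,\frac{{}_0F_1(;\alpha+1;z)}{{}_0F_1(;\beta+1;-z)}>0.
\end{equation}
For all large $m$, the method therefore converges if $\beta-\alpha>2r-2$ and does not converge if $\beta-\alpha<2r-2$.
\end{theorem}

\begin{proof}
The hypergeometric representations of $P_m^{(\alpha,\beta)}$ at $\pm1$ give
\[
\varphi(x)=\frac{(\alpha+1)_m}{(\beta+1)_m}\,\frac{{}_2F_1(-m,m+\alpha+\beta+1;\alpha+1;-x)}{{}_2F_1(-m,m+\alpha+\beta+1;\beta+1;x)}.
\]
With $x=z/m^2$, the two series converge coefficientwise to the ${}_0F_1$ series in \eqref{jacobi}. Hence $m^{\beta-\alpha-2j}\varphi_j\to A_j$ for each $j$. The reciprocal of the denominator is $\prod_i(1-x/c_i)^{-1}$, so its coefficients and their limits are nonnegative, and the constant term is $1$. Since ${}_0F_1(;\alpha+1;z)$ has positive coefficients, $A_j>0$.

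By \eqref{tau}, $m^{\beta-\alpha-2j}\tau_{j,k}\to A_j$ for each $j$ and $k$. Consequently, $m^{\beta-\alpha-2r+2}T_r$ tends to the matrix whose last row has all entries equal to $A_{r-1}$ and whose other rows vanish. The spectral radius of this limit is $A_{r-1}$.
\end{proof}

\section{Variable-step case}

We now allow a mesh $0=t_0<\dots<t_N=1$ with steps $h_n=t_{n+1}-t_n$, collocation points $t_n+c_ih_n$, and $h=\max_nh_n$. Lemma \ref{lem:red} and its proof remain valid. We study the reduced problem \eqref{red}, which for a second-kind equation is the original one. Sharp limits on local mesh ratios for spline interpolation at the knots were obtained by Friedland and Micchelli \cite{FM}, and the result below is an analogue for step-by-step collocation.

For $\theta\geqslant1$, we call the method \emph{$\theta$-stable} if there are $C$ and $h_*>0$ with the following property. On every mesh with $h\leqslant h_*$ and $h_{n+1}\leqslant\theta h_n$ for all $n$, each $v\in S^{(r-1)}_{M-1}$ with $v^{(j)}(0)=0$ for $j<r$ satisfies
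\begin{equation}\label{stable}
\|v\|_\infty\leqslant C\max_{n,i}\big|(v+\cL v)(t_n+c_ih_n)\big|.
\end{equation}
No lower bound on the ratios is imposed. For $\theta>0$, let $T_r(\theta)$ be the matrix with entries
\[
\tau_{j,k}(\theta)=[x^j]\left((1+\theta x)^k\prod_{i=1}^m\frac{1-c_i+\theta x}{c_i-x}\right),\qquad0\leqslant j,k<r,
\]
and let $\rho_r(\theta)$ be its spectral radius. Thus $T_r(1)=T_r$.

\begin{theorem}\label{thm:ratio}
Let $r\geqslant2$ and $\rho_r<1$. There is a unique $\theta_*>1$ with $\rho_r(\theta_*)=1$, and the method is $\theta$-stable if and only if $\theta<\theta_*$. For such $\theta$, we have $\|w-w_h\|_\infty\leqslant Ch^{m+r}$ on all meshes with $h_{n+1}\leqslant\theta h_n$ and $h$ sufficiently small.
\end{theorem}

\begin{proof}
The entries of $T_r(\theta)$ are polynomials in $\theta$ with nonnegative coefficients, and they have the same pattern of zeros as those of $T_r$. As in Lemma \ref{lem:perron}, $\rho_r(\theta)$ has a positive left eigenvector $\ell$. The coefficient of $\theta$ in $\tau_{1,1}(\theta)$ is positive, so $\rho_r(\theta)$ increases continuously and strictly to infinity. This gives $\theta_*$.

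For a spline $v$ as in \eqref{stable}, put $V_n(x)=v(t_n+xh_n)$, $p_n=\jet{V_n}$ and $\theta_n=h_{n+1}/h_n$. The smoothness of $v$ is equivalent to $p_{n+1}=\jet{V_n(1+\theta_nx)}$. By \eqref{hermite},
\begin{equation}\label{varrec}
p_0=0,\qquad p_{n+1}=\sigma T_r(\theta_n)p_n+\sum_{i=1}^mV_n(c_i)\jet{B_i(1+\theta_nx)}.
\end{equation}

\underline{\it For $\theta<\theta_*$:}

Since $0\leqslant T_r(\theta_n)\leqslant T_r(\theta)$ entrywise, each $T_r(\theta_n)$ has norm at most $\rho_r(\theta)<1$ with respect to the vector norm $\sum_j\ell_j|p_j|$. The vectors $\jet{B_i(1+\theta_nx)}$ are uniformly bounded. Let $G$ be the maximum on the right-hand side of \eqref{stable}, and let $y_n$ be the maximum of $|v|$ on $[0,t_{n+1}]$. Then \eqref{varrec} and \eqref{hermite} give
\[
y_n\leqslant C\max_{k\leqslant n}\max_i|V_k(c_i)|\leqslant C\Big(G+\sum_{k=0}^nh_ky_k\Big).
\]
Gronwall's inequality with the weights $h_k$, whose sum is $1$, yields \eqref{stable}. The same argument applies to $v=e$ with $G=0$, except that the remainder in \eqref{hermite} adds a term $O(h^M)$ there and in \eqref{varrec}. Hence $\|e\|_\infty\leqslant Ch^M$.

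\underline{\it For $\theta\geqslant\theta_*$:}

Suppose that the method is $\theta$-stable, and let $0<\delta\leqslant h_*$ be small. We divide $[0,\delta]$ into $N_0$ steps in geometric progression with ratio $\theta$, and the rest of $[0,1]$ into equal steps that are no longer than the last of these. On the first $N_0$ steps we define $v$ by
\[
V_n(x)=\omega(x)\sum_{k=0}^{r-1}(p_n)_kx^k+\sigma^n\frac{x^r\omega(x)}{x-c_1},
\]
with $p_0=0$ and $p_{n+1}=\jet{V_n(1+\theta x)}$. This recurrence reads $p_{n+1}=\sigma\big(T_r(\theta)p_n+\sigma^n\eta\big)$, where $\eta$ consists of the first $r$ Taylor coefficients of
\[
\frac{(1+\theta x)^r}{c_1-x}\prod_{i=2}^m\frac{1-c_i+\theta x}{c_i-x}.
\]
The vector $\eta$ is nonnegative, and it is nonzero because $r\geqslant2$. As $\rho_r(\theta)\geqslant1$, induction gives $\sigma^n\ell p_n\geqslant n\,\ell\eta$. Therefore the maximum $Y$ of $|v|$ on $[0,\delta]$ tends to infinity with $N_0$.

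We continue $v$ to $[0,1]$ by requiring $v+\cL v=0$ at the remaining collocation points, which is possible by the proof of Lemma \ref{lem:red}. On the first $N_0$ steps, the values $|V_n(c_i)|$ do not depend on $n$. Thus \eqref{stable} gives $Y\leqslant C(1+\delta Y)$, with $C$ independent of $\delta$ and $N_0$. For fixed $\delta<1/(2C)$ this bounds $Y$, which is a contradiction.
\end{proof}

\begin{remark}
For $r=2$ and $c_m=1$, we have $\rho_2(\theta)=\theta\prod_{i<m}(1-c_i)/c_i$, and hence $\theta_*=\prod_{i<m}c_i/(1-c_i)$. For example, collocation of a second-kind equation by $C^1$ cubic splines at the points $3/4$ and $1$ is $\theta$-stable exactly for $\theta<3$.
\end{remark}

\section{Closing remarks}

We have shown that the convergence of spline collocation on uniform meshes is decided by the first $r=d+1+\nu$ leading minors of one infinite matrix, which depends only on the collocation points. One additional continuous derivative of the spline has the same effect on convergence as one additional unit of the index. This is why closely related conditions have appeared in the separate theories of differential equations, second-kind equations and first-kind equations.

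Several questions lie outside the present analysis. For first-kind equations, Theorem \ref{thm:ratio} controls $J^\nu(u-u_h)$, and recovering $u-u_h$ from it costs a factor $h_n^{-\nu}$ on the $n$-th step. We have not determined how fast the steps may decrease without a loss of accuracy. Nor have we considered stiff problems, or systems that couple equations of different indices, where collocation can fail for other reasons \cite{LB2}. It would also be useful to know which points minimize the amplification of noise in $f$ among those that satisfy \eqref{minors}.

\begin{thebibliography}{99}

\bibitem{Br78}
H. Brunner, \emph{Discretization of Volterra integral equations of the first kind. II}, Numer. Math. \textbf{30} (1978), 117--136.

\bibitem{Br}
H. Brunner, \emph{Collocation methods for Volterra integral and related functional differential equations}, Cambridge University Press, Cambridge, 2004.

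\bibitem{Egg}
P. P. B. Eggermont, \emph{Collocation for Volterra integral equations of the first kind with iterated kernel}, SIAM J. Numer. Anal. \textbf{20} (1983), 1032--1048.

\bibitem{FM}
S. Friedland and C. A. Micchelli, \emph{Bounds on the solutions of difference equations and spline interpolation at knots}, Linear Algebra Appl. \textbf{20} (1978), 219--251.

\bibitem{HKKR}
U. H\"amarik, B. Kaltenbacher, U. Kangro, and E. Resmerita, \emph{Regularization by discretization in Banach spaces}, Inverse Problems \textbf{32} (2016), 035004; arXiv:1506.05425.

\bibitem{HJ}
R. A. Horn and C. R. Johnson, \emph{Matrix analysis}, 2nd ed., Cambridge University Press, Cambridge, 2013.

\bibitem{Ka}
S. Karlin, \emph{Total positivity}, Vol.~I, Stanford University Press, Stanford, 1968.

\bibitem{KB}
J.-P. Kauthen and H. Brunner, \emph{Continuous collocation approximations to solutions of first kind Volterra equations}, Math. Comp. \textbf{66} (1997), 1441--1459.

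\bibitem{LB}
H. Liang and H. Brunner, \emph{On the convergence of collocation solutions in continuous piecewise polynomial spaces for Volterra integral equations}, BIT \textbf{56} (2016), 1339--1367.

\bibitem{LB2}
H. Liang and H. Brunner, \emph{Integral-algebraic equations: theory of collocation methods II}, SIAM J. Numer. Anal. \textbf{54} (2016), 2640--2663.

\bibitem{LS}
P. R. Lipow and I. J. Schoenberg, \emph{Cardinal interpolation and spline functions. III. Cardinal Hermite interpolation}, Linear Algebra Appl. \textbf{6} (1973), 273--304.

\bibitem{LT}
F. R. Loscalzo and T. D. Talbot, \emph{Spline function approximations for solutions of ordinary differential equations}, SIAM J. Numer. Anal. \textbf{4} (1967), 433--445.

\bibitem{Mi}
C. A. Micchelli, \emph{Oscillation matrices and cardinal spline interpolation}, Studies in spline functions and approximation theory, Academic Press, New York, 1976, pp.~163--201.

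\bibitem{Mu}
H. N. M\"ulthei, \emph{Splineapproximationen von beliebigem Defekt zur numerischen L\"osung gew\"ohnlicher Differentialgleichungen. I--III}, Numer. Math. \textbf{32} (1979) and \textbf{34} (1980).

\bibitem{Mu82}
H. N. M\"ulthei, \emph{Maximale Konvergenzordnung bei der numerischen L\"osung von Anfangswertproblemen mit Splines}, Numer. Math. \textbf{39} (1982), 449--463.

\bibitem{Oja}
P. Oja, \emph{Stability of the spline collocation method for Volterra integral equations}, J. Integral Equations Appl. \textbf{13} (2001), no.~2, 141--155.

\bibitem{Sz}
G. Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., American Mathematical Society, Providence, 1975.

\end{thebibliography}

\end{document}
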